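\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\overline{\mathbb P}}
\newcommand{\X}{\mathcal X}
\newcommand{\bX}{\overline{\mathcal X}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of nonsingular plane maximal curves of large degree}
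\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every characteristic, the nonsingular plane $\F_{q^2}$-maximal curves of degree $d\geq 2(q+1)^{2/3}$ are classified. The degree must divide $q+1$, and the curves correspond bijectively to the cyclic, dihedral, tetrahedral, octahedral and icosahedral groups of order $(q+1)/d$. The cyclic groups give the Fermat curves, the dihedral groups give the Lucas-type curves of Arakelian, Borges and Speziali, and the remaining groups give three further families. The total inflection points and the automorphisms of the curves that are not Fermat curves are also described.
\end{abstract}

\section{Introduction}

The Hermitian curve $\cH:\,X^{q+1}+Y^{q+1}+Z^{q+1}=0$ has a distinguished place among curves over finite fields. It is $\F_{q^2}$-maximal, which means that it has $q^2+1+2gq$ rational points, where $g$ is the genus. No other $\F_{q^2}$-maximal curve has genus $g\geq q(q-1)/2$ (\cite{RS}, \cite[Chapter 10]{HKT}). It is also a nonsingular plane curve, and one would like to know which other curves have both properties.

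The classical examples are the Fermat curves of degree $d\mid q+1$ and the Hurwitz curves $XY^n+YZ^n+X^nZ=0$ with $n^2-n+1\mid q+1$. Torres asked whether there are others. Arakelian, Borges and Speziali \cite{ABS} answered this with the curves
$$y^d=L_d(x),\qquad 2d\mid q+1,$$
where $L_d$ is the Lucas-type polynomial defined by $L_d(x+1/x)=x^d+1/x^d$.

Less is known about the converse problem of listing all such curves. For $q>5$, a nonsingular plane maximal curve other than $\cH$ has degree $d\leq (q+2)/2$ \cite{AKT}. For $q\geq 11$, the only one of degree $(q+1)/2$ is the Fermat curve \cite{CHKT}. The strongest general result is the recent theorem of Ma and Wang \cite{MW}: for $q\geq125$, every maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a Galois quotient of $\cH$. The Giulietti--Korchm\'aros curve shows that this bound cannot be lowered. For nonsingular plane curves, the theorem applies when $d$ exceeds approximately $q^{5/6}$.

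This paper gives the complete list for
$$d\geq 2(q+1)^{2/3},$$
that is, down to genus approximately $2q^{4/3}$, with no restriction on $q$. To each subgroup $G$ of $\PGL(2,q)$ acting semiregularly on $\PP^1(\F_q)$ we attach a nonsingular plane maximal curve $\X_G$ of degree $(q+1)/|G|$. Our main result, Theorem \ref{main}, states that \emph{in the above range every nonsingular plane maximal curve is one of the curves $\X_G$}. There are five families, one for each type of finite rotation group. The first two are the Fermat curves and the curves of \cite{ABS}. The other three have degrees $(q+1)/12$, $(q+1)/24$ and $(q+1)/60$. All are Galois quotients of $\cH$. Such quotients have been studied extensively (see \cite{GSX} and \cite{MW2}), but to our knowledge the last three families had not been identified as nonsingular plane curves.

The proof studies a two-dimensional family of plane curves which contains, for each point of the given curve, a member with contact at least $q$ at that point. This family comes from the embedding of a maximal curve in a Hermitian variety, due to Korchm\'aros and Torres \cite{KT}. We show by height estimates that its general member is rational, and then realize the members as images of lines under a finite morphism from $\PP^2$. This overall plan is also that of \cite[Sections 9--13]{MW}. There the curve lies on a surface of degree at most about $q^{1/3}$, whereas here the degree of the surface goes up to about $q^{2/3}/4$. The steps that reach this range are the factorization of a resultant in Proposition \ref{param}, the description of the degenerate members in Proposition \ref{degen}, and the ramification count in Lemma \ref{degDelta}. No result of \cite{MW} is used.

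As an application, Section \ref{app} determines the possible degrees in this range and the number of curves of each degree. Degrees below $2(q+1)^{2/3}$ are not classified here; see Remark \ref{limits}.

\subsection{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $q$ is a power of a prime $p$, and $\kk$ is the algebraic closure of $\F_p$
\item for a point $P$ of a projective space, $P^q$ and $P^{1/q}$ are computed coordinatewise
\item a bar over a polynomial, curve, divisor or projectivity denotes its conjugate under the automorphism $c\mapsto c^q$ of $\kk$
\item $H$ is the divisor cut out by a line on the plane curve under consideration
\item $I(P,\mathcal C\cap\mathcal D)$ is the intersection multiplicity at $P$ of the plane curves $\mathcal C$ and $\mathcal D$
\item $\cV$ is the space of binary forms spanned by $s^{q+1}$, $s^qt$, $st^q$ and $t^{q+1}$; it is stable under linear substitutions
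\item \emph{general} means belonging to a suitable dense open set.
\end{itemize}

\section{Preliminaries}

Let $\X$ be an $\F_{q^2}$-maximal curve and $P_0\in\X(\F_{q^2})$. The Frobenius endomorphism of its Jacobian is multiplication by $-q$, so that
\begin{equation}\label{fund}
qP+P^{q^2}\sim(q+1)P_0\quad\text{for all }P\in\X;
\end{equation}
see \cite{FGT}. In particular, $|(q+1)P_0|$ has no base points. Moreover, every homomorphism between the Jacobians of two $\F_{q^2}$-maximal curves is defined over $\F_{q^2}$. Hence so is every isomorphism between two such curves of genus at least $2$. Recall also that a curve covered over $\F_{q^2}$ by a maximal curve is maximal \cite[Theorem 10.2]{HKT}.

Let $K$ be the function field of a curve over $\kk$. The \emph{height} of a nonzero vector $u=(u_i)$ over $K$ is $\hgt(u)=-\sum_P\min_i v_P(u_i)$. It is unchanged by scaling, and it is the degree of the base-point-free linear series defined by $u$. The height of a polynomial is that of its vector of coefficients. We use two elementary facts.
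\begin{enumerate}
\item[(H1)] $\hgt(fg)=\hgt(f)+\hgt(g)$ for nonzero polynomials $f,g$ (Gauss's lemma).
\item[(H2)] If the entries of $w\neq0$ are forms over $\kk$ of bidegree $(i,j)$ in the entries of $u$ and $v$, then $\hgt(w)\leq i\hgt(u)+j\hgt(v)$.
\end{enumerate}

For ternary forms $f,g$ of degree $k$ and a linear form $\lambda$ with indeterminate coefficients, the resultant $\Res(f,g,\lambda)$ is homogeneous of degree $k$ in the coefficients of each of $f$ and $g$. If $f$ and $g$ are coprime, it is nonzero, and over an algebraic closure its irreducible factors are the forms $\lambda(Q)$, where $Q$ runs over the common zeros of $f$ and $g$ \cite[Chapter 3]{CLO}.

The next lemma is an instance of the vector bundle method of Reider and Lazarsfeld \cite{Laz}. We include the proof, which is valid in any characteristic.

\begin{lem}\label{lift}
Let $\mathcal C$ be a nonsingular plane curve of degree $d$, and let $|D|$ be a base-point-free series on $\mathcal C$ of degree $n<d^2/4$. Then $D+E\sim jH$ for an effective divisor $E$ and an integer $j$ with $0\leq j<d/2$ and $j(d-j)\leq n$. In particular, a vector over $\kk(\mathcal C)$ of height $n<d^2/4$ is proportional to a vector of forms of some degree $j\leq 2n/d$.
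\end{lem}
\begin{proof}
We may assume $n>0$. Two sections $s_1,s_2$ of $\mathcal O_{\mathcal C}(D)$ with no common zero give a surjection $\mathcal O_{\PP^2}^{\oplus2}\to\mathcal O_{\mathcal C}(D)$. Its kernel $\mathcal E$ is a vector bundle of rank $2$ with $c_1=-d$ and $c_2=n$. By Riemann--Roch, $\chi(\mathcal E\otimes\mathcal E^\vee)=4+d^2-4n>1$. If $\mathcal E$ were stable, then $\mathcal E\otimes\mathcal E^\vee$ would have $h^0=1$ and $h^2=0$. So $\mathcal E$ is not stable, and the least $j$ with $H^0(\mathcal E(j))\neq0$ satisfies $0\leq j\leq d/2$.

A nonzero section of $\mathcal E(j)$ has finitely many zeros, whence $n-j(d-j)=c_2(\mathcal E(j))\geq0$ and $j<d/2$. This section is a pair of forms $A_1,A_2$ of degree $j$ with $A_1s_1+A_2s_2=0$ on $\mathcal C$. Thus $A_1/s_2=-A_2/s_1$ is a nonzero section of $\mathcal O_{\mathcal C}(jH-D)$. The last assertion follows since the curves of degree $j$ cut out the complete series $|jH|$.
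\end{proof}

Two classical results on finite groups will be needed. The Klein four-group is counted as dihedral.

\begin{thm}[Dickson; see \cite{Fab} and {\cite[II.8.27]{Hup}}]\label{Dickson}
A nontrivial subgroup $G$ of $\PGL(2,\kk)$ of order $k$ prime to $p$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and its isomorphism type determines it up to conjugacy. The branch points of $\PP^1\to\PP^1/G$ have, respectively, the indices
\begin{equation}\label{sig}
(k,k),\quad(2,2,k/2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\end{equation}
For odd $q$, the group $\mathrm{PSL}(2,q)$ contains $A_4$. It contains $S_4$ if $16\mid q^2-1$, and $A_5$ if $5\mid q^2-1$.
\end{thm}

\begin{thm}[Shephard--Todd, Chevalley, Serre; see \cite{ST} and {\cite[Chapter 7]{Ben}}]\label{ShT}
A finite linear group of order prime to the characteristic has a polynomial ring of invariants if and only if it is generated by pseudo-reflections. The basic invariants of an irreducible complex reflection group of rank $3$ have degrees $(m,2m,3m/e)$ for some $e\mid m$, or $(2,6,10)$, $(4,6,14)$, $(6,9,12)$, $(6,12,18)$ or $(6,12,30)$.
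\end{thm}

\section{Five families of nonsingular plane maximal curves}\label{fam}

Call a subgroup of $\PGL(2,q)$ \emph{semiregular} if none of its nontrivial elements fixes a point of $\PP^1(\F_q)$. Note that a nonzero form in $\cV$ with three distinct roots is projectively equivalent to $s^qt-st^q$, as one sees by moving these roots to $0$, $1$ and $\infty$.

\begin{lem}\label{groups}
The semiregular subgroups of $\PGL(2,q)$ are, up to isomorphism, those groups among the cyclic groups, the dihedral groups, $A_4$, $S_4$ and $A_5$ whose order $k$ divides $q+1$. Isomorphic semiregular subgroups are conjugate in $\PGL(2,q)$. If a semiregular subgroup is not cyclic, its normalizer in $\PGL(2,\kk)$ lies in $\PGL(2,q)$.
\end{lem}
\begin{proof}
The order of a semiregular subgroup divides $q+1$, so Theorem \ref{Dickson} applies. For the converse, identify $\PP^1(\F_q)$, by a projectivity, with the set of roots of $x^{q+1}+1$. The maps $x\mapsto\zeta x$ with $\zeta^k=1$ act semiregularly on this set. For even $k$, so do the maps $x\mapsto\zeta x^{\pm1}$ with $\zeta^{k/2}=1$, because $x^2=\zeta$ implies $x^{q+1}=1\neq-1$. For $k=12,24,60$, the group $\mathrm{PSL}(2,q)$ contains $A_4,S_4,A_5$, respectively. Since $4\mid q+1$, the order $q(q-1)/2$ of its point stabilizers is prime to $k$, so these subgroups are semiregular.

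Each nontrivial element of a semiregular group has two fixed points, and $x\mapsto x^q$ interchanges them. A nontrivial cyclic semiregular group is determined by its order and this pair of points, and $\PGL(2,q)$ is transitive on such pairs. Now let $G$ and $\gamma G\gamma^{-1}$ be semiregular and not cyclic, where $\gamma\in\PGL(2,\kk)$. If $x$ is fixed by a nontrivial element of $G$, then $\gamma(x^q)=\gamma(x)^q=\overline\gamma(x^q)$. There are at least three such points $x$. Thus $\gamma=\overline\gamma$, that is, $\gamma\in\PGL(2,q)$.
\end{proof}

Let $G$ be semiregular of order $k$, and put $d=(q+1)/k$. Write the quotient map $\PP^1\to\PP^1/G\cong\PP^1$ as $(U:V)$, where $U,V\in\F_q[s,t]$ are coprime forms of degree $k$. The set $\PP^1(\F_q)$ is a union of $d$ unramified fibers. Hence
$$s^qt-st^q=f_G(U,V)$$
for a squarefree binary form $f_G$ of degree $d$ over $\F_q$. Fix $\varepsilon\in\F_{q^2}$ with $\varepsilon^{q-1}=-1$.

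\begin{defi}
The curve attached to $G$ is $\X_G:\ \varepsilon Z^d=f_G(X,Y)$.
\end{defi}

\begin{prop}\label{maximal}
The curve $\X_G$ is nonsingular and $\F_{q^2}$-maximal, and it is a quotient of $\cH$ by a group of order $k^2$. It is projectively equivalent over $\kk$ to the Fermat curve if $G$ is cyclic, and to $y^d=L_d(x)$ if $G$ is dihedral.
\end{prop}
\begin{proof}
The curve is nonsingular since $p\nmid d$ and $f_G$ is squarefree. Each element of $G$ has $k$ lifts to $\mathrm{GL}(2,\kk)$ that fix $U$ and $V$. Hence $\pi:(s:t:w)\mapsto(U:V:w^k)$ is a Galois cover $\PP^2\to\PP^2$ of degree $k^2$. The pullback of $\X_G$ is $\varepsilon w^{q+1}=s^qt-st^q$, which is a model of $\cH$ over $\F_{q^2}$.

For the last assertion, replace $s^qt-st^q$ by $s^{q+1}+t^{q+1}$ and use the groups in the proof of Lemma \ref{groups}. In the cyclic case $(U,V)=(s^k,t^k)$, and $s^{q+1}+t^{q+1}=U^d+V^d$. In the dihedral case $(U,V)=(s^k+t^k,(st)^{k/2})$, and $s^{q+1}+t^{q+1}=V^dL_d(U/V)$.
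\end{proof}

For the dihedral family, the total inflection points were counted in \cite{ABS}, and the automorphism groups were studied in \cite{TT} and \cite{BR}. The following argument treats all families together.

\begin{prop}\label{distinct}
Assume $d>k\geq2$ and $d\geq4$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item Nonisomorphic semiregular groups of order $k$ give nonisomorphic curves.
\item $\X_G$ has $3d$ total inflection points if $G$ is cyclic, and $d$ otherwise.
\item If $G$ is not cyclic, then $\Aut(\X_G)$ is an extension of $N/G$ by a cyclic group of order $d$, where $N$ is the normalizer of $G$ in $\PGL(2,\kk)$. In particular, it is cyclic of order $d$ for $G\cong S_4$ and $G\cong A_5$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\widetilde P\in\cH$ lie over $P\in\X_G$, and let $T$ be the tangent line at $\widetilde P$. Then $\pi_*T$ is a curve of degree $k$ cutting out $qP+P^{q^2}$, and it is the only one since $k<d$. Write $\pi_*T=m(P)\,\pi(T)$. In the Galois group of $\pi$, the stabilizer of $T$ is that of $\widetilde P$. It has order prime to $p$, so it acts faithfully on $T$. Therefore $m(P)$ is the ramification index of $\cH\to\X_G$ at $\widetilde P$.

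Projecting from $(0:0:1)$ in both planes gives these indices. We have $m(P)=k$ at the $d$ points on $Z=0$. Each branch point of $\PP^1\to\PP^1/G$ of index $e$ gives $d$ further points with $m(P)=e$. Elsewhere $m(P)=1$.

Isomorphisms between nonsingular plane curves of degree $d\geq4$ are projective, and here they are defined over $\F_{q^2}$. Thus they preserve $m(P)$, and (i) follows from \eqref{sig}. If $m(P)=k$, then $P$ is a total inflection point. Conversely, $dP\sim H$ gives $(q+1)P\sim qP+P^{q^2}$, so $P$ is rational and $m(P)=k$. This proves (ii).

If $G$ is not cyclic, an automorphism therefore preserves the line $Z=0$ and the point $(0:0:1)$, where the tangents at the points of that line meet. It induces a projectivity of $\PP^1/G$ that preserves the three branch points with their indices. Such projectivities form the group $N/G$, whose order is $6$ for the four-group, $2$ for the other dihedral groups and $A_4$, and $1$ otherwise. By Lemma \ref{groups} they preserve the roots of $f_G$, so they lift to $\X_G$. The lifts of the identity are the maps $Z\mapsto\zeta Z$ with $\zeta^d=1$.
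\end{proof}

\section{The osculating curves and their parametrization}\label{osc}

From here until Theorem \ref{main}, $\X:\,F=0$ is a nonsingular plane $\F_{q^2}$-maximal curve of degree $d\geq2(q+1)^{2/3}$. Since $q+1<d^2/4$, Lemma \ref{lift} gives an integer $k$ and an effective divisor $E$ such that
\begin{equation}\label{kE}
(q+1)P_0+E\sim kH,\qquad z:=\deg E=kd-q-1\leq k^2,\qquad 1\leq k\leq2\kappa,
\end{equation}
where $\kappa=(q+1)/d$. If $k=1$, then $d\geq q+1$ and $\X$ is the Hermitian curve. We therefore assume $k\geq2$.

The hypothesis on $d$ says that $d\geq8\kappa^2$, so $k\leq\kappa+k^2/d\leq\kappa+(k/\kappa)^2/8$. This gives first $k\leq\kappa+1/2$, then $k/\kappa\leq4/3$, and finally $k\leq\kappa+2/9$. Hence
\begin{equation}\label{big}
d\geq8(k-2/9)^2>8k^2-5k+3.
\end{equation}

We regard $\X$ and $\bX$ as curves in two planes $\PP$ and $\bP$, whose points are denoted by $Q$ and $a$. In $\bX\times\X$, consider the curves
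$$\Gamma_1=\{(P^q,P):P\in\X\},\qquad\Gamma_2=\{(a,a^q):a\in\bX\}.$$
By \eqref{fund} and \eqref{kE}, the divisor $\Gamma_1+\Gamma_2+\bX\times E+\overline E\times\X$ has class $kH$ on the fibers of both projections. By the seesaw principle and the K\"unneth formula, it is cut out by a form $h(a,Q)$ of bidegree $(k,k)$. Put
$$\cZ_a:\ h(a,\cdot)=0\ \text{ in }\PP,\qquad\cZ^Q:\ h(\cdot,Q)=0\ \text{ in }\bP.$$
For each point $a$ of $\bX$ outside $\overline E$, with coordinates in any algebraically closed extension of $\kk$, we have
\begin{equation}\label{cut}
\cZ_a\cdot\X=q\,a^{1/q}+a^q+E.
\end{equation}
Let $K=\kk(\bX)$, and let $\xi\in\bX(K)$ be the generic point.

\begin{lem}\label{power}
For $a$ as in \eqref{cut}, the form $h(a,\cdot)$ is a power of an irreducible form. The form $h(\xi,\cdot)$ is absolutely irreducible.
\end{lem}
\begin{proof}
By \eqref{cut}, each component of $\cZ_a$ meets $\X$ at $P=a^{1/q}$ with multiplicity at least $d-z-1>k^2$. As $P$ is a nonsingular point of $\X$, any two curves satisfy
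\begin{equation}\label{ultra}
I(P,\mathcal C\cap\mathcal D)\geq\min\{I(P,\mathcal C\cap\X),\,I(P,\mathcal D\cap\X)\}.
\end{equation}
Two distinct components would thus contradict B\'ezout's theorem. For $a=\xi$, the point $\xi^q$ has coefficient $1$ in \eqref{cut}, so the exponent is $1$.
\end{proof}

Choose coordinates $(a_0:a_1:a_2)$ on $\bP$ such that $a_0=0$ is not tangent to $\bX$; the symbols $a^q$ and $a^{1/q}$ still refer to the original coordinates. Subscripts $1$ and $2$ denote derivatives with respect to $a_1$ and $a_2$. By this choice, $\overline F_1$ and $\overline F_2$ have no common zero on $\bX$. So, in the chart $a_0=1$, the slope $\theta=da_2/da_1=-\overline F_1/\overline F_2\in K$ satisfies
\begin{equation}\label{htheta}
\hgt(1,\theta)=d(d-1).
\end{equation}
For an indeterminate $\tau$, define
$$\cR(a,\tau,\lambda)=\Res\big(h(a,\cdot),\ h_1(a,\cdot)+\tau h_2(a,\cdot),\ \lambda\big).$$
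It has degree at most $k$ in $\tau$, and it is homogeneous of degree $\rho:=2k^2-k$ in $a$.

\begin{prop}\label{param}
There is a factorization
\begin{equation}\label{factor}
\cR(\xi,\tau,\lambda)=\Psi(\lambda)\,\lambda(\Pi(\tau)),
\end{equation}
where $\Psi$ is a nonzero form over $K$ and $\Pi\in K[\tau]^3$. The vector $\Pi$ has degree $k$ and coprime entries. It defines a birational morphism $\PP^1\to\cZ_\xi$ with $\Pi(\theta)=\xi^q$.
\end{prop}
\begin{proof}
Differentiating $h(\xi,\xi^q)=0$ with respect to $a_1$, we see that $(h_1+\theta h_2)(\xi,\cdot)$ vanishes at $\xi^q$. It does not vanish at $\xi^{1/q}$, because $\Gamma_1$ is a section of $\bX\times\X\to\X$ along which $h$ vanishes to order one. By Lemma \ref{power}, it is therefore coprime to $h(\xi,\cdot)$, and
$$\cR(\xi,\theta,\lambda)=\Psi(\lambda)\,\lambda(\xi^q)$$
for a nonzero form $\Psi$ over $K$. We have $\hgt(\xi^q)=qd$ and $\hgt\cR(\xi,\tau,\lambda)\leq\rho d$. By (H1), (H2), \eqref{kE} and \eqref{htheta},
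$$\hgt(\Psi)\leq\rho d+kd(d-1)-qd=(\rho-k+z+1)d\leq(3k^2-2k+1)d.$$

Put $r(\tau,\lambda)=\cR(\xi,\tau,\lambda)/\Psi(\lambda)$. For general $\lambda,\lambda'\in\kk^3$, the polynomial
$$r(\tau,\lambda+\lambda')-r(\tau,\lambda)-r(\tau,\lambda')\in K[\tau]$$
has the root $\theta$. If it is nonzero, its height is at least $d(d-1)$, by (H1) and \eqref{htheta}. On the other hand, after clearing denominators, (H2) bounds its height by
$$\rho d+2\hgt(\Psi)\leq(8k^2-5k+2)d.$$
This contradicts \eqref{big}, so the polynomial is zero. By Zariski density, the rational function $r$ is additive in $\lambda$. The identity $r(\tau,\lambda)=r(\tau,\lambda+\lambda')-r(\tau,\lambda')$ shows that it has no poles. Being homogeneous of degree one, it is linear in $\lambda$. This gives \eqref{factor}, with $\deg\Pi\leq k$, $\hgt(\Pi)\leq\rho d$ and $\Pi(\theta)=\xi^q$.

Since $\lambda(\Pi(\tau))$ divides the resultant, $\Pi$ maps $\PP^1$ to $\cZ_\xi$. This map is not constant, as $\hgt(\xi^q)>\rho d$. Its image is then the integral curve $\cZ_\xi$ of degree $k$, and the remaining assertions follow from $\deg\Pi\leq k$.
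\end{proof}

\begin{cor}\label{divides}
We have $E=0$, so that $q+1=kd$, $p\nmid k$ and $d\geq8k^2$. The form $\overline h(Q,a)$ is a constant multiple of $h(a,Q)$. None of the forms $h(a,\cdot)$, $a\in\bP$, or $h(\cdot,Q)$, $Q\in\PP$, is zero.
\end{cor}
\begin{proof}
Suppose that $\cZ_\xi$ contains a point $Q_1\in\PP(\kk)$, defined by linear forms $\lambda,\lambda'$ over $\kk$. As binary forms of degree $k$, $\lambda(\Pi)$ and $\lambda'(\Pi)$ have a common factor. Removing it leaves a pair of degree at most $k-1$ and height at most $\rho d$. The projection of $\X$ from $Q_1$ has degree at least $d-1$, so evaluation at $\theta$ gives
$$q(d-1)\leq\hgt\big(\lambda(\xi^q),\lambda'(\xi^q)\big)\leq\rho d+(k-1)d(d-1).$$
Thus $(d-z-1)(d-1)\leq\rho d$. But $d-z-1>2\rho$ by \eqref{big}, a contradiction.

Hence $E=0$, and no $h(\cdot,Q)$ is zero. The form $\overline h(Q,a)$, written in the original coordinates, vanishes on $\Gamma_1+\Gamma_2$. It is therefore proportional to $h$ on $\bX\times\X$, and so everywhere, since $k<d$. It follows that no $h(a,\cdot)$ is zero.
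\end{proof}

By this corollary, every statement about the curves $\cZ_a$ has a counterpart for the curves $\cZ^Q$; we refer to this as \emph{symmetry}. Also, a general $\cZ^Q$ avoids any given finite subset of $\bP$. Let $\cI\subset\bP\times\PP$ be the threefold $h=0$. It is integral, by Lemma \ref{power} and Corollary \ref{divides}. We now extend $\Pi$ from $\bX$ to $\bP$.

\begin{prop}\label{extend}
There are an open set $\cU\subset\{a_0\neq0\}$ meeting $\bX$ and a morphism $\Pi:\cU\times\PP^1\to\PP$, extending the one above, such that $\Pi(a,\cdot)$ is the normalization of the integral curve $\cZ_a$ for each $a\in\cU$. Moreover,
\begin{equation}\label{envelope}
h(a,\Pi(a,\tau))=(h_1+\tau h_2)(a,\Pi(a,\tau))=0.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{factor}, $\hgt(\Psi)+\hgt(\Pi)\leq\rho d<d^2/4$. By Lemma \ref{lift}, we may scale $\Psi$ and $\Pi$ so that their coefficients are forms in $a$ of degrees $j$ and $j'$ with $j+j'\leq2\rho$. The $2\times2$ minors expressing the proportionality of $\cR$ and $\Psi\cdot\lambda(\Pi)$, as polynomials in $\tau$ and $\lambda$, vanish on $\bX$. They have degree at most $3\rho<d$, so they vanish identically. Thus $\lambda(\Pi(a,\tau))$ divides $\cR$ over $\kk(\bP)$, which proves \eqref{envelope}.

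Let $\cU$ be the set of points of the chart at which $\cZ_a$ is integral and the three binary forms of degree $k$ given by $\Pi$ have no common zero. This set is open, and it meets $\bX$ by Proposition \ref{param}. For $a\in\cU$, the morphism $\Pi(a,\cdot):\PP^1\to\cZ_a$ is birational, because $\cZ_a$ has degree $k$.
\end{proof}

In particular, $\cU\times\PP^1$ is the normalization of $\cI$ over $\cU$. By symmetry, the normalization of $\cI$ is smooth over a dense open subset of $\PP$.

\section{Degenerate members and a covering of the plane}

We first examine the multiple curves $\cZ_a$ with $a\in\bX$. When a form is viewed as a function near a point, it is dehomogenized by a linear form not vanishing there.

\begin{lem}\label{simple}
Let $b\in\bX$ and $h(b,\cdot)=C^m$, with $C$ irreducible and $m\geq2$. Let $v\neq0$ be tangent to $\bX$ at $b$, and put $g=\partial_vh(b,\cdot)$. Then $T^m+c\,gS^N$ is irreducible in $\kk(C)[S,T]$ for all $c\in\kk^\times$ and $N\geq0$.
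\end{lem}
\begin{proof}
By Eisenstein's criterion, it suffices to find a place of the curve $C$ at which $g$ has a simple zero. By \eqref{cut}, $b^{1/q}=b^q=:P$. Take general affine coordinates $x,y$ centered at $P$, so that $x$ is a local parameter of $\X$ and $C_y\neq0$. Let $t$ be a local parameter of $\bX$ at $b$. Near $(b,P)$, on $\bX\times\X$, we have
$$h=\text{unit}\cdot(t-\phi(x))(x-\psi(t)),$$
where $\phi$ and $\psi$ vanish to order $q$. Differentiating at $t=0$ gives $I(P,g\cap\X)=1$.

Put $n=\deg C$ and $i=I(P,C_y\cap\X)$. As $I(P,C\cap\X)=nd$, B\'ezout's theorem and \eqref{ultra} give $i\leq n(n-1)$. So $2i+2\leq nd$. By Hensel's lemma, $C$ has a branch $y=\eta(x)\in\kk[[x]]$ which agrees modulo $x^2$ with the expansion of $\X$ at $P$. On this branch $g$ has a simple zero.
\end{proof}

The points $a\in\bP$ for which $\cZ_a$ is not integral form a proper closed set. Call an irreducible curve contained in it \emph{degenerate}. Degenerate curves in $\PP$ are defined by symmetry.

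\begin{prop}\label{degen}
Let $B\subset\bP$ be a degenerate curve. There is a divisor $m=m_B\geq2$ of $k$ such that, near a general point of $B$,
\begin{equation}\label{local}
h(a,Q)=u(a)\,w(a,Q)^m+\beta(a)\,g(a,Q).
\end{equation}
Here $\beta$ is a local equation of $B$, $u$ is a unit, and $w,g$ are forms in $Q$ with regular coefficients. For general $a\in B$, the curve $w(a,\cdot)=0$ is integral, and $T^m+g(a,\cdot)$ is irreducible over its function field.
\end{prop}
\begin{proof}
We claim that no branch of $B$ is tangent to $\bX$. Suppose that $a(t)=b+t^\mu v+\cdots$ is such a branch, with $b,v,C,m,g$ as in Lemma \ref{simple}. Over a finite extension $\kk((\varpi))$ of $\kk((t))$, the form
$$h(a(t),\cdot)=C^m+c\,\varpi^Ng+O(\varpi^{N+1}),\qquad c\neq0,$$
is a product of two nonconstant forms. These may be taken over $\kk[[\varpi]]$, and they reduce to positive powers of $C$. The local ring of the plane over $\kk[[\varpi]]$ at the prime $(\varpi,C)$ is regular, with residue field $\kk(C)$, and both factors lie in its maximal ideal. Give $\varpi$ and $C$ the weights $m$ and $N$. The initial forms of the two factors are then nonconstant, and their product is $T^m+c\,gS^N$. This contradicts Lemma \ref{simple} and proves the claim. Consequently,
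\begin{equation}\label{mult}
\sum_{b\in B\cap\bX}\operatorname{mult}_bB=d\deg B.
\end{equation}

Now let $m$ be the largest multiplicity of a component of $\cZ_a$, where $a$ is the geometric generic point of $B$. Put $f(a,x)=h(a,Q_1+xQ_2)$ for general $Q_1,Q_2$. For general constants $c_i$, consider
$$\Theta(a)=\Res_x\Big(f,\ \sum_{i=1}^mc_iD_x^{(i)}f\Big),$$
where $D^{(i)}_x$ is the Hasse derivative and the formal degrees are $k$ and $k-1$. This is a form of degree $k(2k-1)<d$. It does not vanish on $B$, since generically on $B$ each root of $f$ has multiplicity at most $m$. By \eqref{mult} and B\'ezout's theorem, $\Theta(b)\neq0$ for some $b\in B\cap\bX$. Then $h(b,\cdot)=C^{m'}$, with $C$ irreducible and $2\leq m'\leq m$. The generic component of multiplicity $m$ specializes to a multiple of $mC$. Hence $m'=m$, and generically there is no other component.

As $m$ divides $k$, it is prime to $p$. So $h=uw^m$ over $\kk(B)$. On the normalization of $B$, near a point over $b$, we may take $u$ to be a unit and $w$ to be regular, with value $C$ at that point. Let $v$ be a constant vector field on an affine chart, tangent to $\bX$ at $b$. The curves
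$$w=T^m+\partial_vh=0$$
in the total space of $\mathcal O_\PP(k/m)$ form a proper flat family. Its member at $b$ is integral by Lemma \ref{simple}, and thus so is its general member \cite[12.2.4]{EGA}. Lifting $u$ and $w$ to a neighborhood of a general point of $B$ gives \eqref{local}. Along $B$ we have $\partial_vh\equiv(\partial_v\beta)\,g$ modulo $w$, which proves the last assertion.
\end{proof}

\begin{prop}\label{cover}
For general $Q_0\in\PP$, there are a morphism $\varphi:\PP^2\to\PP$, given by forms of degree $k$, and a point $O\in\varphi^{-1}(Q_0)$ with the following property. The lines through $O$ are parametrized by the normalization of $\cZ^{Q_0}$, and on a line corresponding to $a\in\cU\cap\cZ^{Q_0}$ the morphism $\varphi$ is $\Pi(a,\cdot)$.
\end{prop}
\begin{proof}
The curve $\cZ^{Q_0}$ meets $\cU$, and by symmetry it is integral and rational. Let $\nu:\PP^1\to\cZ^{Q_0}$ be its normalization. Let $\Sigma$ be the normalization of the integral surface $h(\nu(t),Q)=0$ in $\PP^1\times\PP$. Over $\nu^{-1}(\cU)$, it is $\nu^{-1}(\cU)\times\PP^1$. Let $M$ be the pullback to $\Sigma$ of a line of $\PP$. It has degree $k$ on every fiber of $\Sigma\to\PP^1$, and each component of the fiber over $t$ maps onto a component of $\cZ_{\nu(t)}$.

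We show that each fiber is irreducible and of multiplicity one. This is clear if $\cZ_{\nu(t)}$ is integral. Otherwise, say at $t=0$, the point $\nu(0)$ is a general point of a degenerate curve $B$, because $\cZ^{Q_0}$ avoids any given finite set. In the notation of \eqref{local}, the common zeros of $w(a,\cdot)$ and $g(a,\cdot)$, for general $a\in B$, sweep out at most a curve. We may assume that it avoids $Q_0$, so that $g(\nu(0),Q_0)\neq0$. The identity $h(\nu(t),Q_0)=0$ now shows that $\beta(\nu(t))$ vanishes to an order $mN$ divisible by $m$. On each component of the fiber, the function $w/t^N$ is therefore a root of $T^m+c\,g(\nu(0),\cdot)$, for some $c\in\kk^\times$. By Proposition \ref{degen}, this component has degree at least $m$ over the curve $w(\nu(0),\cdot)=0$, which has degree $k/m$. So $M$ has degree at least $k$ on it, and it is the whole fiber.

Since $\Sigma$ is normal, the fibers have no embedded points. They are thus integral curves of arithmetic genus $0$, and $\Sigma$ is a $\PP^1$-bundle over $\PP^1$. The form $h(\nu(t),Q)$ has degree $k^2$ in $t$, so $M^2=k^2$. An irreducible curve $\sigma\subset\Sigma$ over $\PP^1\times\{Q_0\}$ has $M\cdot\sigma=0$. By the Hodge index theorem, $\sigma^2=-n<0$, so $\sigma$ is the negative section. Then $M\sim k\sigma+kn\cdot(\text{fiber})$ and $M^2=k^2n$, whence $n=1$. Contracting $\sigma$ gives $\PP^2$, the point $O$ and the morphism $\varphi$.
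\end{proof}

\section{The classification}

It remains to show that $\varphi$ is a Galois cover which pulls $\X$ back to the Hermitian curve.

\begin{lem}\label{qbic}
For general $Q_0$, the restriction of $F\circ\varphi$ to each line through $O$ belongs to $\cV$. For general $a\in\cU$, the binary form $F(\Pi(a,\cdot))$ belongs to $\cV$ and has $q+1$ distinct roots.
\end{lem}
\begin{proof}
Choose $\vartheta$, algebraic over $K$, with $\Pi(\xi,\vartheta)=\xi^{1/q}$. The field $K(\vartheta)$ contains $K^{1/q}$, so its inseparable degree over $K$ is at least $q$. Hence $\vartheta$ is a root of multiplicity at least $q$ of $F(\Pi(\xi,\cdot))$, which is a binary form of degree $q+1$ over $K$. It follows that $F(\Pi(a,\cdot))\in\cV$ for all $a\in\cU\cap\bX$.

The surface $h=0$ in $\bX\times\PP$ is integral, and its degree $q+1$ over $\PP$ is prime to $p$. So a general $\cZ^{Q_0}$ meets $\bX$ in $q+1$ distinct points, all in $\cU$. Take $O=(1:0:0)$, and write
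$$F\circ\varphi=\sum_{i=0}^{q+1}y_0^i\,A_i(y_1,y_2),\qquad\deg A_i=q+1-i.$$
For $2\leq i\leq q-1$, the form $A_i$ vanishes on the $q+1$ corresponding lines through $O$, so it is zero. This proves the first assertion. The curves $\cZ^{Q_0}$ cover a dense subset of $\cU$, so $F(\Pi(a,\cdot))\in\cV$ for all $a\in\cU$. Finally, by symmetry, a general $\cZ_a$ meets $\X$ in $q+1$ distinct points.
\end{proof}

Put $\Delta=\sum_B(1-1/m_B)B$, where $B$ runs over the degenerate curves in $\PP$.

\begin{lem}\label{degDelta}
For each degenerate curve $B\subset\PP$, the divisor $\Pi^*B$ on $\cU\times\PP^1$ is divisible by $m_B$. Moreover, $k\deg\Delta=3k-3$.
\end{lem}
\begin{proof}
Let $\Omega=X\,dY\wedge dZ+Y\,dZ\wedge dX+Z\,dX\wedge dY$, a nowhere vanishing section of $\Omega^2_\PP(3)$. We compute in two ways the divisor of zeros of the twisted $2$-form $\Pi^*\Omega$ on $\cU\times\PP^1$.

Let $D$ be a prime divisor of $\cU\times\PP^1$. Its image in $\PP$ is not a point, since the fibers of $\cI\to\PP$ are curves. If $D$ dominates $\PP$, or a curve which is not degenerate, then $\Pi$ is smooth at a general point of $D$, and $\Pi^*\Omega$ does not vanish there. Suppose that $D$ dominates a degenerate curve $B$, and use the counterpart of \eqref{local} under symmetry. At a general point of the image of $D$ in $\cI$, we have $g\neq0$, and the differential of $w$ with respect to $a$ is nonzero. Let $\beta,y$ be local coordinates on $\PP$. Then $\cI$ is smooth at that point, $w$ and $y$ belong to a system of local coordinates on $\cI$, and $\beta=\text{unit}\cdot w^{m_B}$. Since $p\nmid m_B$, the form $d\beta\wedge dy$ vanishes to order $m_B-1$ along $D$. This proves the first assertion, and shows that the divisor of $\Pi^*\Omega$ is $\Pi^*\Delta$. Its degree on a general fiber $\{a\}\times\PP^1$ is $k\deg\Delta$.

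For the second computation, regard $\Pi$ as a vector of polynomials in $a_1,a_2,\tau$. By \eqref{envelope}, the nonzero vector $\nabla_Qh(a,\Pi)$ is orthogonal to $\Pi$, $\Pi_\tau$ and $\Pi_1+\tau\Pi_2$. The first two are linearly independent, as $\Pi(a,\cdot)$ is birational onto its image. Hence
\begin{equation}\label{flow}
\Pi_1+\tau\Pi_2=\mu\,\Pi+\Lambda\,\Pi_\tau
\end{equation}
for some $\mu,\Lambda\in\kk(a_1,a_2)(\tau)$. By Cramer's rule, $\mu$ and $\Lambda$ have a common denominator of degree at most $2k-2$ in $\tau$, and the corresponding numerator of $\Lambda$ has degree at most $2k+1$.

By Lemma \ref{qbic}, $\Phi:=F(\Pi)=\alpha\tau^q+\gamma$, where $\alpha$ and $\gamma$ have degree at most one in $\tau$. The element $\alpha\gamma_\tau-\gamma\alpha_\tau$ does not involve $\tau$, and it is nonzero because $\Phi$ has distinct roots. From \eqref{flow} we get $\Phi_1+\tau\Phi_2=d\,\mu\,\Phi+\Lambda\Phi_\tau$. Multiply this by $\alpha$ and evaluate at a finite root of $\Phi$ where the denominator does not vanish. Using $\alpha\tau^q=-\gamma$, we obtain
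$$\alpha(\gamma_1+\tau\gamma_2)-\gamma(\alpha_1+\tau\alpha_2)=\Lambda\,(\alpha\gamma_\tau-\gamma\alpha_\tau).$$
There are at least $q-2k+2>2k+1$ such roots, so this equation holds identically. Thus $\Lambda$ is a polynomial of degree at most $3$ in $\tau$.

Using \eqref{flow} again, we find
$$\Pi^*\Omega=\det(\Pi,\Pi_2,\Pi_\tau)\,\Big((da_2-\tau\,da_1)\wedge d\tau-\Lambda\,da_1\wedge da_2\Big).$$
Over a dense open subset of $\cU$, the form in the large parentheses is regular and nonzero for finite $\tau$, and has a pole of order exactly $3$ along $\tau=\infty$. As $\Pi^*\mathcal O(3)$ has degree $3k$ on the fibers, the divisor of $\Pi^*\Omega$ has degree $3k-3$ on a general fiber.
\end{proof}

\begin{prop}\label{galois}
For general $Q_0$, the morphism $\varphi$ is a Galois cover, and
$$F\circ\varphi=\sum_{i,j=0}^2c_{ij}\,y_i^qy_j,\qquad c_{ij}\in\kk.$$
\end{prop}
\begin{proof}
The degree $k^2$ of $\varphi$ is prime to $p$. So $\varphi$ is separable, and its ramification divisor $R$ has degree $3k-3$. Let $B\subset\PP$ be degenerate. Since $Q_0\notin B$, no line through $O$ is a component of $\varphi^*B$. By Proposition \ref{cover} and Lemma \ref{degDelta}, the multiplicity $e$ of each component is then divisible by $m_B$. The coefficient of that component in $R$ is at least $e-1$, with equality only for tame ramification, and $e-1\geq(1-1/m_B)e$. Hence $R\geq\varphi^*\Delta$. By Lemma \ref{degDelta}, the two sides have the same degree. Therefore $\varphi$ is branched only along the degenerate curves, and every component over $B$ is tamely ramified with index exactly $m_B$.

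Let $\varphi$ and $\varphi'$ come from two general points, possibly equal. By Abhyankar's lemma, the normalization of any component of their fiber product is unramified in codimension one over both copies of $\PP^2$. By purity of the branch locus and the simple connectedness of $\PP^2$ \cite[Expos\'es X and XI]{SGA}, both projections are isomorphisms. So $\varphi$ is Galois and, up to isomorphism, does not depend on $Q_0$.

Fix $\varphi$. As $Q_0$ varies, the points $O$ form a dense subset of $\PP^2$. By Lemma \ref{qbic}, the restriction of $F\circ\varphi$ to every line therefore belongs to $\cV$. Thus all partial Hasse derivatives of $F\circ\varphi$ of total order between $2$ and $q-1$ vanish. Take a monomial occurring in $F\circ\varphi$, and expand its three exponents in base $p$. This writes $q+1$ as a sum of powers of $p$, with repetitions. By Lucas's theorem on binomial coefficients, no subsum lies between $2$ and $q-1$. If all terms were at most $q/2$, the first partial sum exceeding $1$ would be at most $q/2+1\leq q-1$. Hence the terms are $q$ and $1$, as required.
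\end{proof}

\begin{thm}\label{main}
Let $q$ be any prime power, and let $\X$ be a nonsingular plane curve over $\F_{q^2}$ of degree
$$d\geq2(q+1)^{2/3}.$$
Then $\X$ is $\F_{q^2}$-maximal if and only if $d$ divides $q+1$ and $\X$ is $\F_{q^2}$-isomorphic to $\X_G$ for a semiregular subgroup $G$ of $\PGL(2,q)$ of order $k=(q+1)/d$. Explicitly, the maximal curves are the following, and no two of them are isomorphic.
\begin{enumerate}[\rm(1)]
\item The Fermat curve $X^d+Y^d+Z^d=0$, for any $k$.
\item The curve $y^d=L_d(x)$, for even $k\geq4$.
\item The curve $\X_{A_4}$, for $k=12$.
\item The curve $\X_{S_4}$, for $k=24$.
\item The curve $\X_{A_5}$, for $k=60$.
\end{enumerate}
\end{thm}
\begin{proof}
In view of Section \ref{fam}, we need only show that a maximal curve $\X$ is isomorphic over $\kk$ to some $\X_G$. The Hermitian curve corresponds to the trivial group. Otherwise $k\geq2$, and we have the Galois cover $\varphi$ of Proposition \ref{galois}.

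View $\varphi$ as a triple of forms, and let $W=\{A\in\mathrm{GL}(3,\kk):\varphi\circ A=\varphi\}$. Each of the $k^2$ covering transformations has $k$ lifts in $W$, so $|W|=k^3$. This is the degree of the finite extension $\kk[\varphi]\subset\kk[y_0,y_1,y_2]$. Hence $\kk[\varphi]$ is the ring of invariants of $W$, and $W$ is generated by pseudo-reflections, by Theorem \ref{ShT}.

Since $p\nmid|W|$, the representation lifts to characteristic zero. The lift preserves pseudo-reflections, irreducibility and the Hilbert series of the invariants \cite[Section 15.5]{Ser}. As $(k,k,k)$ does not appear in Theorem \ref{ShT}, the representation is reducible. By Maschke's theorem it is the sum of a line and a plane, and each pseudo-reflection acts trivially on one of these. Thus $W=W'\times W''$, where $W'$ and $W''$ are reflection groups of ranks $1$ and $2$, all of whose degrees equal $k$. After linear changes of coordinates in the source and the target,
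$$\varphi=\big(U(y_1,y_2):V(y_1,y_2):y_0^k\big).$$
Here $(U:V)$ is the quotient map for the image $G$ of $W''$ in $\PGL(2,\kk)$, and $|G|=k$.

The form $F\circ\varphi$ is invariant under $y_0\mapsto\zeta y_0$ for $\zeta^k=1$. By Proposition \ref{galois}, it therefore equals $c\,y_0^{q+1}+\phi(y_1,y_2)$ with $\phi\in\cV$. It follows that
$$F=cZ^d+f(X,Y),\qquad f(U,V)=\phi.$$
Since $\X$ is nonsingular, $c\neq0$ and $f$ has $d$ distinct roots. So $\phi$ has at least three distinct roots, and we may assume that $\phi=y_1^qy_2-y_1y_2^q$. The group $G$ then preserves $\PP^1(\F_q)$, so it lies in $\PGL(2,q)$. As $\phi=f(U,V)$ is squarefree, the quotient map is unramified at each point of $\PP^1(\F_q)$. Thus $G$ is semiregular, and $\X\cong\X_G$.
\end{proof}

\section{An application: the degrees of nonsingular plane maximal curves}\label{app}

Let $N(q,d)$ be the number of isomorphism classes of nonsingular plane $\F_{q^2}$-maximal curves of degree $d$. The results of \cite{AKT} and \cite{CHKT} recalled in the introduction concern $d\geq(q+1)/2$. Theorem \ref{main} gives the following.

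\begin{cor}
Let $d\geq2(q+1)^{2/3}$ and $k=(q+1)/d$. Then
$$N(q,d)=\begin{cases}
0,&\text{if $k$ is not an integer},\\
1,&\text{if $k$ is odd or $k=2$},\\
3,&\text{if }k\in\{12,24,60\},\\
2,&\text{otherwise}.
\end{cases}$$
In particular, if $k$ is an odd divisor of $q+1$ with $8k^3\leq q+1$, then the Fermat curve is the only nonsingular plane maximal curve of degree $(q+1)/k$.
\end{cor}

Thus, in this range of degrees, the question of Torres has a negative answer for even $q$. For odd $q$, it has exactly three families of answers besides the one in \cite{ABS}. Combining the theorem with Propositions \ref{maximal} and \ref{distinct}, we also see that the dichotomy found in \cite{ABS} for the total inflection points of $y^d=L_d(x)$ holds in general.

\begin{cor}
A nonsingular plane $\F_{q^2}$-maximal curve of degree $d$, with $2(q+1)^{2/3}\leq d\leq q$, is a Galois quotient of the Hermitian curve. It has $3d$ total inflection points if it is a Fermat curve. Otherwise it has exactly $d$, and they are collinear.
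\end{cor}

\begin{rem}\label{limits}
Some lower bound on $d$ is necessary. If $q=2n^2-2n+1$ is a prime and $n>5$, then the Hurwitz curve of degree $n+1>\sqrt{q/2}$ is $\F_{q^2}$-maximal, but its degree does not divide $q+1$. We do not know whether the exponent $2/3$ in Theorem \ref{main} can be lowered to $1/2$. A new phenomenon does appear at the exponent $2/3$. For $q=n^3$, the plane curve $y^{n^2}-y=x^{n^2-n+1}$ has degree $d=q^{2/3}$, a single singular point, and genus asymptotic to $d^2/2$. Its nonsingular model is $\F_{q^2}$-maximal \cite{ABQ}, and for $n>3$ it is not a Galois quotient of the Hermitian curve \cite{GMZ}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABQ} M. Abd\'on, J. Bezerra and L. Quoos, Further examples of maximal curves, J. Pure Appl. Algebra 213 (2009), 1192--1196.
\bibitem{AKT} A. Aguglia, G. Korchm\'aros and F. Torres, Plane maximal curves, Acta Arith. 98 (2001), 165--179.
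\bibitem{ABS} N. Arakelian, H. Borges and P. Speziali, The Hurwitz curve over a finite field and its Weierstrass points for the morphism of lines, Finite Fields Appl. 73 (2021), 101842; arXiv:1811.09224.
\bibitem{Ben} D. J. Benson, \emph{Polynomial Invariants of Finite Groups}, Cambridge University Press, 1993.
\bibitem{BR} H. Borges and L. Reis, Maximal curves with few automorphisms, arXiv:2610.37777.
\bibitem{CHKT} A. Cossidente, J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, On plane maximal curves, Compositio Math. 121 (2000), 163--181.
\bibitem{CLO} D. Cox, J. Little and D. O'Shea, \emph{Using Algebraic Geometry}, 2nd ed., Springer, 2005.
\bibitem{Fab} X. Faber, Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$, La Matematica 2 (2023), 479--522.
\bibitem{FGT} R. Fuhrmann, A. Garcia and F. Torres, On maximal curves, J. Number Theory 67 (1997), 29--51.
\bibitem{GSX} A. Garcia, H. Stichtenoth and C. Xing, On subfields of the Hermitian function field, Compositio Math. 120 (2000), 137--170.
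\bibitem{GMZ} M. Giulietti, M. Montanucci and G. Zini, On maximal curves that are not quotients of the Hermitian curve, Finite Fields Appl. 41 (2016), 72--88.
\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).
\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.
\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{KT} G. Korchm\'aros and F. Torres, Embedding of a maximal curve in a Hermitian variety, Compositio Math. 128 (2001), 95--113.
\bibitem{Laz} R. Lazarsfeld, Lectures on linear series, in \emph{Complex Algebraic Geometry}, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.
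\bibitem{MW2} L. Ma and Y. Wang, Explicit plane models for all Galois quotients of the Hermitian curve, arXiv:2611.14073.
\bibitem{MW} L. Ma and Y. Wang, Maximal curves of large genus or with many automorphisms, arXiv:2612.22937.
\bibitem{RS} H.-G. R\"uck and H. Stichtenoth, A characterization of Hermitian function fields over finite fields, J. Reine Angew. Math. 457 (1994), 185--188.
\bibitem{Ser} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.
\bibitem{ST} G. C. Shephard and J. A. Todd, Finite unitary reflection groups, Canad. J. Math. 6 (1954), 274--304.
\bibitem{TT} S. Tafazolian and J. Top, Automorphisms of plane curves defined from Chebyshev polynomials, arXiv:2505.01216.
\end{thebibliography}

\end{document}
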